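\documentclass{amsart}

\begin{document}

\title{Five Ramanujan--Sato-like series obtained from continuous WZ-pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove five non-hypergeometric series for $1/\pi^2$ conjectured by
Almkvist and Guillera. Four of them belong to two new one-parameter
families of double series, and the fifth comes from a product of two
WZ-pairs.
\end{abstract}

\maketitle

\section{The WZ-method with a continuous variable}

Write $\vartheta=w\,d/dw$. Two sequences of analytic functions $f_n(w)$,
$\alpha_n(w)$ will be called a WZ-pair if
$$\alpha_0=0,\qquad \vartheta f_n=\alpha_{n+1}-\alpha_n .$$
This is the mixed form (see \cite{AZ}) of the notion of Wilf and
Zeilberger \cite{WZ}. The sum $\sum f_n$ is constant in any domain where
it converges locally uniformly and $\alpha_n\to0$. Guillera \cite{G}
proved the first Ramanujan-like series for $1/\pi^2$ by showing that a
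sum does not depend on a parameter and then computing a limit. We do
the same, taking the limit at a singular point as in \cite{GZ}.

Almkvist and Guillera \cite[Table 2]{AG} found numerically fifteen
convergent series for $1/\pi^2$, attached to five Calabi--Yau equations
of order five. Equations \#189 and \#60 of \cite{AESZ} correspond to
\begin{align*}
U_n&=\binom{2n}{n}\sum_{j,k}\binom nj^2\binom nk^2\binom{j+k}{n}^2,\\
V_n&=\sum_k\binom nk^2\binom{2k}{k}\binom{2n-2k}{n-k}
\binom{n+k}{n}\binom{2n-k}{n}.
\end{align*}
We shall prove the following entries of their table:
\begin{align}
\sum_{n=0}^\infty \frac{U_n}{2304^n}(1840n^2+710n+87)
 &=\frac{1008}{\pi^2},\label{s1}\\
\sum_{n=0}^\infty \frac{U_n}{(-1296)^n}(12610n^2+5750n+843)
 &=\frac{6804}{\pi^2},\label{s2}\\
\sum_{n=0}^\infty \frac{U_n}{324^n}(680n^2+328n+48)
 &=\frac{1701}{\pi^2},\label{s3}\\
\sum_{n=0}^\infty \frac{V_n}{216^n}(40n^2+20n+3)
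 &=\frac{69}{\pi^2},\label{s4}\\
\sum_{n=0}^\infty \frac{V_n}{500^n}(616n^2+282n+40)
 &=\frac{575}{\pi^2}.\label{s5}
\end{align}
The WZ-proofs in \cite{G,Au} concern hypergeometric series. Zudilin
\cite{Z} derived from \cite{G} two series of Hadamard product type,
which are not in this table. We know of no earlier proof of any entry
of the table. Its other ten convergent entries are not settled here.

We use three sets of parameters, $(s,b,a)=(3,1,3)$, $(2,4,2)$ and
$(2,1,4)$. Put $r=s+1$ and $\lambda=bs^s$. Let $b_k=1$ if $b=1$, and
$b_k=\binom{2k}{k}$ if $b=4$. For integers $k,l\ge0$ set
$$n=k+l,\qquad d=k-l,\qquad A=sk+l,\qquad B=k+sl,$$
$$T(k,l)=b_kb_l\,\frac{A!\,B!}{k!^r\,l!^r}\,x^ky^l,\qquad
[P]_n=\sum_{k+l=n}T(k,l)P(k,l),\qquad
\langle P\rangle=\sum_{n=0}^\infty[P]_n .$$
A star denotes the exchange of $(k,x)$ with $(l,y)$. For $k\ge1$,
\begin{equation}\label{shift}
k^r\,T(k,l)=x\,\frac{b_k}{b_{k-1}}\,A(A-1)\cdots(A-s+1)\,B\;T(k-1,l).
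\end{equation}
A reference to \eqref{shift} includes its starred form.

The multinomial theorem gives $|T|\le(br^r)^n|x|^k|y|^l$. For $0<u<1$
it also gives $|T|\le(\lambda|x|u^{-r})^k(\lambda|y|(1-u)^{-r})^l$.
So, if $P$ has polynomial growth, $\langle P\rangle$ converges
absolutely and locally uniformly when
\begin{equation}\label{conv}
\max(|x|,|y|)<\frac1{br^r}\qquad\text{or}\qquad
|\lambda x|^{1/r}+|\lambda y|^{1/r}<1.
\end{equation}

Unless other values are specified, $x$ and $y$ are the functions
$$x=\frac{a\,(a-w)^r}{\lambda(a^2-1)^r\,w^s},\qquad
y=\frac{a\,(aw-1)^r}{\lambda(a^2-1)^r\,w}=x(1/w).$$
Up to scaling, their reciprocals are the classical parametrizations of
modular equations of degrees $3$, $2$ and $2$, but we do not need this
fact. We put $D=(a-w)(aw-1)$, and note that
$$\vartheta T=\ell\,T,\qquad
\ell=-\frac{w+sa}{a-w}\,k+\frac{saw+1}{aw-1}\,l .$$
For $1/a<w<a$, the sum of the two roots in \eqref{conv} is
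$$\frac{a^{1/r}}{a^2-1}
\Bigl(a\,(w^{s/r}+w^{-s/r})-(w^{1/r}+w^{-1/r})\Bigr).$$
This is invariant under $w\mapsto1/w$, increases for $w\ge1$, and equals
$1$ at $w=a$. Hence \eqref{conv} holds on the whole interval.

The constants will be found by putting $w=a-\delta$ and letting
$\delta\to0^+$. Define $\varepsilon$ by $\lambda y=e^{-\varepsilon}$.
Then
$$\varepsilon\sim\frac{sa^2+1}{a(a^2-1)}\,\delta,\qquad
\frac{sx}{\varepsilon^r}\to t=\frac{sa^2}{\lambda(sa^2+1)^r}.$$
Define $\kappa,\nu$ by $b_l\,(sl)!/l!^s\sim\kappa\lambda^ll^{\nu-1}$ as
$l\to\infty$. Let $\mu\ge-1$ and let $P(k)$ be a polynomial. If
$\mu\le0$, assume $P(0)=0$ and omit $k=0$ from the sums. We claim that
\begin{equation}\label{lim}
\lim_{\delta\to0^+}\varepsilon^\mu
\bigl\langle P(k)(l+1)^{\mu-\nu}\bigr\rangle
=\kappa\sum_{k=0}^\infty P(k)\,b_k\frac{\Gamma(rk+\mu)}{k!^r}\,t^k .
\end{equation}
Indeed,
$$T(k,l)=\frac{b_kx^k}{k!^r}\,(l+1)_{sk}\,(sl+1)_k\;
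\frac{b_l\,(sl)!}{l!^s}\,y^l .$$
For fixed $k$, the Abelian theorem for power series shows that the sum
over $l$ has the stated limit. Moreover,
$$(l+1)_{sk}(sl+1)_k(l+1)^{\mu-1}\le s^k(l+1)_{rk}(l+1)^{\mu-1}
\ll s^k(k+1)^{|\mu-1|}\,\frac{\Gamma(l+rk+\mu)}{l!},$$
and
$$\sum_{l=0}^\infty\frac{\Gamma(l+rk+\mu)}{l!}\,e^{-\varepsilon l}
=\frac{\Gamma(rk+\mu)}{(1-e^{-\varepsilon})^{rk+\mu}}.$$
In our three cases $br^rt$ equals $1/2401$, $2/27$ and $8/1331$. These
numbers are less than $1$, so dominated convergence proves \eqref{lim}.

The limits lead to three known series for $1/\pi$ (see \cite{BB,CC}),
the first two of which are Ramanujan's \cite{R}:
\begin{align}
\sum_{k=0}^\infty\frac{(4k)!}{k!^4}\,\frac{40k+3}{28^{4k}}
 &=\frac{49}{3\sqrt3\,\pi},\label{r1}\\
\sum_{k=0}^\infty\frac{(2k)!\,(3k)!}{k!^5}\,\frac{15k+2}{1458^k}
 &=\frac{27}{4\pi},\label{r2}\\
\sum_{k=0}^\infty\frac{(6k)!}{(3k)!\,k!^3}\,\frac{63k+5}{66^{3k}}
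 &=\frac{11\sqrt{33}}{4\pi}.\label{r3}
\end{align}

\section{First WZ-pair}

Take $(s,b,a)=(3,1,3)$, so that
$$T=\frac{(3k+l)!\,(k+3l)!}{k!^4\,l!^4}\,x^ky^l,\qquad
x=\frac{(3-w)^4}{36864\,w^3},\qquad y=\frac{(3w-1)^4}{36864\,w}.$$
Let $G=H/w^3$, where
$$H=h_1k^2+h_2kl+\tilde h_1l^2+h_3k+\tilde h_3l+h_4,\qquad
\tilde h(w)=w^6h(1/w),$$
\begin{align*}
h_1&=1701-17766w+23331w^2-39940w^3+258939w^4-21654w^5+189w^6,\\
h_2&=1134(1+w^6)-70884(w+w^5)+106386(w^2+w^4)+39368w^3,\\
h_3&=1701-22932w+33285w^2-16080w^3+73215w^4-27324w^5+567w^6,\\
h_4&=378(1+w^6)-5670(w+w^5)+10206(w^2+w^4)-4868w^3.
\end{align*}
To construct the companion of $[G]_n$, put
\begin{align*}
p&=(81k^4-l^4)/A=(3k-l)(9k^2+l^2),\\
q&=81x(A+1)(A+2)(B+1)-y(B+1)(B+2)(B+3).
\end{align*}
Dividing \eqref{shift} by $A$ and summing gives $[p]_{n+1}=[q]_n$.
Likewise $[p^*]_{n+1}=[q^*]_n$. Comparison of the coefficients of the
monomials in $k,l$, which have degree at most three, shows that
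$$\vartheta G+\ell G=\frac{36864}{D}
\Bigl(w(7w-3)(q-p)-(7-3w)(q^*-p^*)\Bigr).$$
Therefore
$$f_n=[G]_n,\qquad
\alpha_n=\frac{36864}{D}\bigl[w(7w-3)p-(7-3w)p^*\bigr]_n$$
is a WZ-pair, and $\langle G\rangle$ is a constant $C$ for $1/3<w<3$.

To find $C$ we first remove the terms that diverge at $w=3$. By
\eqref{shift},
$$\langle E\rangle=0,\qquad E=\frac{l^4}{AB}-y(B+1)(B+2),$$
where the fraction is taken to be $0$ at $k=l=0$. For $w=3-\delta$,
$$\frac{27l^4}{AB}=9l^2-30kl+91k^2+O\Bigl(\frac{k^3}{l+1}\Bigr),\qquad
27y=1-\tfrac76\delta+\tfrac{131}{288}\delta^2+O(\delta^3),$$
$$\frac{H}{24^4}=\bigl(\tfrac{21}4\delta-\tfrac{303}{64}\delta^2\bigr)l^2
+(42\delta-18)kl+45k^2+\bigl(\tfrac{39}4\delta-\tfrac92\bigr)l
-\tfrac32k-1+O(\eta),$$
where
$$\eta=\delta^3(l+1)^2+\delta^2(k+1)(l+1)+\delta(k+1)^2+\frac{k^3}{l+1}.$$
Consequently
$$\frac{H}{24^4}-\frac{27}2E=-\frac{43}{16}\delta^2(l+1)^2
+\frac{77k+9}{2}\,\delta(l+1)+O(\eta).$$
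Here $\kappa=\sqrt3/(2\pi)$, $\nu=0$, $t=28^{-4}$ and
$\varepsilon\sim7\delta/6$. Since $T>0$, the four terms of $\eta$ can be
bounded by \eqref{lim} with $\mu=2,1,\frac12,-1$ respectively, and so
$\langle\eta\rangle\to0$. Now
$$-\frac{43}{16}\cdot\frac{36}{49}(4k+1)+\frac67\cdot\frac{77k+9}2
=\frac{123}{196}(40k+3).$$
Thus \eqref{lim} and \eqref{r1} yield
$$\frac{27C}{24^4}=\frac{\sqrt3}{2\pi}\cdot\frac{123}{196}\cdot
\frac{49}{3\sqrt3\,\pi}=\frac{41}{8\pi^2}.$$
We have proved, for $1/3<w<3$, the family of identities
\begin{equation}\label{fam1}
\sum_{k,l\ge0}\frac{(3k+l)!\,(k+3l)!}{k!^4\,l!^4}\,
\frac{(3-w)^{4k}(3w-1)^{4l}}{36864^{k+l}\,w^{3k+l+3}}\,H
=\frac{62976}{\pi^2}.
\end{equation}

For $w=e^{i\theta}$ we have $y=\bar x$ and
$|x|=(10-6\cos\theta)^2/36864$. By \eqref{conv}, identity \eqref{fam1}
continues along the arc $\cos\theta>-1/3$. Put $u=3(w+1/w)$. At $u=6$
we have $x=y=1/2304$. The factorizations
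\begin{align*}
9(3-w)^4+256w^3&=(9w^2-14w+9)(w+9)^2,\\
9(3-w)^4-1024w^3&=(9w^2+2w+9)(w^2-126w+81)
\end{align*}
give $x=y=-1/1296$ at $u=14/3$, and $x=y=1/324$ at $u=-2/3$. All these
points lie on the arc.

When $x=y=z$, only the part of $G$ that is even in $d$ contributes to
the sum. This part is
\begin{multline*}
4(7u^3-766u^2+7908u+11256)\,n^2+(7u^3+874u^2+14468u-45544)\,d^2\\
+2(21u^3-1396u^2+8308u+17088)\,n+14u^3-630u^2+3024u+6472 .
\end{multline*}
Also, dividing $[p+p^*]_{n+1}=[q+q^*]_n$ by $n+1$, we get
\begin{equation}\label{diag1}
[5n^2+21d^2]_{n+1}=z\,[1280n^2+1264n+312-336d^2]_n .
\end{equation}
(Inside brackets, $n$ always stands for $k+l$.) Summation gives
$$21(1+16z)\langle d^2\rangle=\langle(1280z-5)n^2+1264zn+312z\rangle.$$
Eliminating $\langle d^2\rangle$ at the three points, we find
\begin{align*}
\langle G\rangle&=\tfrac{1312}{21}\langle1840n^2+710n+87\rangle
 &&(z=1/2304),\\
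\langle G\rangle&=\tfrac{5248}{567}\langle12610n^2+5750n+843\rangle
 &&(z=-1/1296),\\
\langle G\rangle&=\tfrac{20992}{567}\langle680n^2+328n+48\rangle
 &&(z=1/324).
\end{align*}

It remains to show that $[1]_n=U_n$ when $x=y=1$. Equation \#189 of
\cite{AESZ} is the recurrence
\begin{equation}\label{rec}
(n+1)^5U_{n+1}=\phi(n)U_n-\psi(n)U_{n-1},\qquad U_0=1,
\end{equation}
where
\begin{align*}
\phi(n)&=2(2n+1)(65n^4+130n^3+105n^2+40n+6),\\
\psi(n)&=16n(4n^2-1)(16n^2-1).
\end{align*}
Write $N=n+1$, $m_j=[d^j]_n$, $m_j'=[d^j]_N$ and
$\Pi=2N(2N-1)^2(2N+1)$. Relation \eqref{diag1}, and \eqref{shift}
applied to $[16k^4]_N$ and to $[4(4N-d)k^4]_N$, give
\begin{align}
5N^2m_0'+21m_2'&=(1280N^2-1296N+328)m_0-336m_2,\tag{a}\\
N^4m_0'+6N^2m_2'+m_4'&=16\Pi m_0+16(1-6N)m_2-16m_4,\tag{b}\\
N^5m_0'+5N^3m_2'&=4(4N-1)\Pi m_0-8(8N^3+6N^2-5N+1)m_2+8m_4.\tag{c}
\end{align}
Let $J_n=[4n^5-18n^4-10n^3+42(2n^3-n)d^2+42d^4]_n$, so that $J_0=0$.
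The combinations
$$\tfrac14\bigl(5N^3\,\mathrm{(a)}-21\,\mathrm{(c)}\bigr),\qquad
42\,\mathrm{(b)}+84\,\mathrm{(c)}-2N(2N+1)(4N+1)\,\mathrm{(a)}$$
read $N^5m_0'=\phi(n)m_0-J_n$ and $J_N=\psi(N)m_0$. Hence $[1]_n$
satisfies \eqref{rec} and equals $U_n$. As
$\langle G\rangle=62976/\pi^2$, formulae \eqref{s1}, \eqref{s2} and
\eqref{s3} follow.

\section{Second WZ-pair}

Take $(s,b,a)=(2,4,2)$, so that
$$T=\binom{2k}k\binom{2l}l\frac{(2k+l)!\,(k+2l)!}{k!^3\,l!^3}\,x^ky^l,
\qquad x=\frac{(2-w)^3}{216\,w^2},\qquad y=\frac{(2w-1)^3}{216\,w}.$$
Let $G=H/w^2$, where now
$$H=h_1k^2+h_2kl+\tilde h_1l^2+h_3k+\tilde h_3l+h_4,\qquad
\tilde h(w)=w^4h(1/w),$$
\begin{align*}
h_1&=16-92w+104w^2+32w^3,\\
h_2&=8-200w+394w^2-200w^3+8w^4,\\
h_3&=16-118w+185w^2-76w^3+4w^4,\\
h_4&=4-32w+57w^2-32w^3+4w^4.
\end{align*}
By \eqref{shift}, the polynomials
\begin{align*}
p&=(16k^4-l^4)/A=(2k-l)(4k^2+l^2),\\
q&=32x(2k+1)(A+1)(B+1)-2y(2l+1)(B+1)(B+2)
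\end{align*}
satisfy $[p]_{n+1}=[q]_n$ and $[p^*]_{n+1}=[q^*]_n$. Comparing
coefficients, we obtain
$$\vartheta G+\ell G=\frac{36}{D}
\Bigl(w(3w-2)(q-p)-(3-2w)(q^*-p^*)\Bigr).$$
So we have the WZ-pair
$$f_n=[G]_n,\qquad
\alpha_n=\frac{36}{D}\bigl[w(3w-2)p-(3-2w)p^*\bigr]_n,$$
and $\langle G\rangle$ is a constant $C$ for $1/2<w<2$.

This time $\langle E\rangle=0$ for $E=l^4/(AB)-2y(2l+1)(B+1)$. With
$w=2-\delta$ and $\eta$ as before,
$$\frac{8l^4}{AB}=4l^2-10kl+21k^2+O(\eta),\qquad
16y=1-\tfrac32\delta+\tfrac7{12}\delta^2+O(\delta^3),$$
$$H=(144\delta-64\delta^2)l^2+(768\delta-288)kl+504k^2
+(240\delta-96)l-24k-24+O(\eta).$$
It follows that
$$H-192E=-8\delta^2(l+1)^2+(696k+96)\,\delta(l+1)+O(\eta).$$
Here $\kappa=1/\pi$, $\nu=0$, $t=1/1458$ and
$\varepsilon\sim3\delta/2$, and again $\langle\eta\rangle\to0$. Since
$$-8\cdot\tfrac49(3k+1)+\tfrac23(696k+96)=\tfrac{272}9(15k+2),$$
formulae \eqref{lim} and \eqref{r2} give $4C=204/\pi^2$. Thus, for
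$1/2<w<2$,
\begin{equation}\label{fam2}
\sum_{k,l\ge0}\frac{(2k)!\,(2l)!\,(2k+l)!\,(k+2l)!}{k!^5\,l!^5}\,
\frac{(2-w)^{3k}(2w-1)^{3l}}{216^{k+l}\,w^{2k+l+2}}\,H=\frac{51}{\pi^2}.
\end{equation}

If $x=y=z$, then $[1]_n=V_nz^n$ term by term. Divide
$[p+p^*]_{n+1}=[q+q^*]_n$ by $n+1$ and sum over $n$. For every
$|z|<1/108$ this gives
\begin{equation}\label{diag2}
23(1+4z)\langle d^2\rangle=\langle(540z-5)n^2+696zn+224z\rangle .
\end{equation}
At $w=1$ we have $z=1/216$ and $H=\frac12(65n^2+55d^2)+11n+1$. By
\eqref{fam2} and \eqref{diag2},
$$\frac{17}{23}\langle40n^2+20n+3\rangle=\frac{51}{\pi^2},$$
which is \eqref{s4}.

\section{Third and fourth WZ-pairs}

Take $(s,b,a)=(2,1,4)$, so that
$$T=\frac{(2k+l)!\,(k+2l)!}{k!^3\,l!^3}\,x^ky^l,\qquad
x=\frac{(4-w)^3}{3375\,w^2},\qquad y=\frac{(4w-1)^3}{3375\,w}.$$
Let $G=\sqrt D\,H/w^2$, with $\sqrt D=3$ at $w=1$, and
$$H=(-16+15w+198w^2-8w^3)k+(-8+198w+15w^2-16w^3)l+2(w+1)D.$$
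For
\begin{align*}
p&=(8k^3+l^3)/A=4k^2-2kl+l^2,\\
q&=8x(A+1)(B+1)+y(B+1)(B+2)
\end{align*}
we have once more $[p]_{n+1}=[q]_n$ and $[p^*]_{n+1}=[q^*]_n$, and
$$\vartheta G+\ell G=\frac{3375}{2\sqrt D}\bigl(w(q-p)-(q^*-p^*)\bigr).$$
The third pair is therefore
$$f_n=[G]_n,\qquad \alpha_n=\frac{3375}{2\sqrt D}\,[wp-p^*]_n .$$
For $w=4-\delta$ we have $D\sim15\delta$ and
$$H=2700k+450\delta(l+1)+O\bigl(\delta(k+1)+\delta^2l\bigr).$$
Also $\kappa=1/\sqrt\pi$, $\nu=1/2$, $t=8/33^3$ and
$\varepsilon\sim11\delta/20$. By \eqref{lim} with $\mu=\frac12,\frac32$,
and by \eqref{r3}, the constant is
$$C=\sum_{n=0}^\infty f_n=\frac1{16}\sqrt{\frac{300}{11}}\cdot
\frac{900}{11}\sum_{k=0}^\infty\frac{(6k)!}{(3k)!\,k!^3}\,
\frac{63k+5}{66^{3k}}=\frac{3375}{8\pi}.$$
The case $w=1$ is one of Cooper's series of level $7$ \cite{Co}.

From now on $w=e^{i\theta}$ and $\sqrt D=e^{i\theta/2}|4-w|$. Then
$y=\bar x$, and $|x|$ increases from $1/125$ to $1/27$ as $|\theta|$
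goes from $0$ to $\pi$. By \eqref{conv}, $\sum f_n=C$ for
$|\theta|<\pi$.

The fourth pair is elementary. Put
$$c_k=4^{-k}\binom{2k}k,\qquad \xi=\frac1{125x},\qquad
\zeta=\frac1{125y},\qquad S(k,l)=c_kc_l\,\xi^k\zeta^l,$$
$$K=(w-1)(w+8)(8w+1),\qquad L(k,l)=k(4-w)^2(8w+1)+l(4w-1)^2(w+8).$$
Since
$$1-\xi=\frac{(1-w)(w+8)^2}{(4-w)^3},\qquad
1-\zeta=\frac{(w-1)(8w+1)^2}{(4w-1)^3},$$
we have $K^2/D^3=-(1-\xi)(1-\zeta)$. Differentiate this identity
logarithmically, and use
$$(k+1)S(k+1,l)-kS(k,l)=\bigl((k+\tfrac12)\xi-k\bigr)S(k,l)$$
together with its starred form. It follows that
$$g_n=\frac{K}{D^{3/2}}\sum_{k+l=n}S(k,l),\qquad
\beta_n=\frac1{D^{3/2}}\sum_{k+l=n}S(k,l)L(k,l)$$
is a WZ-pair. By the binomial theorem, for $0<|\theta|<\pi$,
$$\sum_{n=0}^\infty g_n=\frac{K}{D^{3/2}\,|1-\xi|}
=i\,\operatorname{sgn}\theta .$$
The jump at $\theta=0$ will supply the second factor $1/\pi$.

We now multiply the two pairs. Consider
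$$P=\sum_{n\ge m}f_ng_m,\qquad Q=\sum_{n<m}f_ng_m,\qquad
\Omega=\sum_{n=0}^\infty(f_n\beta_{n+1}-\alpha_ng_n),$$
all of whose terms are rational functions of $w$. We have the bounds
$$|f_n|+|\alpha_n|\ll(n+1)^3|27x|^n,\qquad
|g_n|+|\beta_n|\ll(n+1)|125x|^{-n}.$$
So $P$ converges uniformly for $|\theta|\le\pi/2$, and $Q$ converges
uniformly for $\pi/2\le\theta\le3\pi/2$. The same holds for their
termwise derivatives, and $\Omega$ converges uniformly on the whole
circle. Telescoping gives $\vartheta P=\Omega$ and
$\vartheta Q=-\Omega$. Let $\mathcal M$ denote the mean value on
$|w|=1$. Integrating over the two half circles, we obtain
$$2\pi i\,\mathcal M(\Omega)=(P+Q)(i)-(P+Q)(-i)=2iC,$$
that is,
\begin{equation}\label{mean}
\mathcal M(\Omega)=\frac{3375}{8\pi^2}.
\end{equation}

Next we compute $\mathcal M(\Omega)$ term by term. Let $(k,l)$ be the
indices in the third pair and $(k',l')$ those in the fourth. Put
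$$j=k-k',\qquad \rho=\frac xy=\frac{(4-w)^3}{w(4w-1)^3}.$$

A term of $\alpha_ng_n$ is a constant times $(wp-p^*)KD^{-2}\rho^j$.
If $j\ge1$, this has no pole in $|w|\ge1$ and vanishes at $\infty$.
If $j\le-1$, it has no pole in $|w|\le1$ and vanishes at $0$. In both
cases its mean is zero. For $j=0$, the residue at $w=4$ and the
symmetry $w\mapsto1/w$ give
$$\mathcal M(K/D^2)=-\mathcal M(wK/D^2)=\frac{41}{250}.$$

A term of $f_n\beta_{n+1}$ is a constant times
$HL(k',l')\rho^j/(w^2Dy)$. For $j\ge1$ its mean is zero, for the same
reason as before. The substitution $w\mapsto1/w$, combined with the
exchanges $k\leftrightarrow l$ and $k'\leftrightarrow l'$, permutes the
terms and replaces $j$ by $-1-j$. So the total is twice the contribution
of $j=0$, where $(k',l')=(k,l+1)$. The values at $\infty$ and the
residue at $w=4$ give the two means that are needed:
$$\mathcal M\Bigl(\frac{H\,(4-w)(8w+1)}{w(4w-1)^4}\Bigr)=\frac{B+1}4,
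\qquad
\mathcal M\Bigl(\frac{H\,(w+8)}{w(4-w)(4w-1)^2}\Bigr)=\frac{B+1}2+9k .$$

The surviving terms carry the factor
$c_kc_l\,125^{-n}A!\,B!/(k!\,l!)^3$. This is the term $T$ of Section~3
at $x=y=1/500$, and for the rest of the paper $\langle\,\cdot\,\rangle$
refers to that term. Since $p+p^*=\frac12(3n^2+7d^2)$ and
$\zeta=27w/(4w-1)^3$, we arrive at
$$\mathcal M(\Omega)=\Bigl\langle\frac{1107}8(3n^2+7d^2)
+27(2l+1)\Bigl(\frac{k(B+1)}{4(l+1)}+\frac{B+1}2+9k\Bigr)\Bigr\rangle .$$
Define
$$W=\Bigl\langle\frac{(2l+1)(B+1)(B+2)}{l+1}\Bigr\rangle,\qquad
W'=\Bigl\langle\frac{(2l+1)(A+1)(B+1)}{l+1}\Bigr\rangle .$$
Then \eqref{mean} becomes
\begin{equation}\label{almost}
\langle41(3n^2+7d^2)+72k(2l+1)\rangle+2W=\frac{125}{\pi^2}.
\end{equation}

To eliminate $W$, apply \eqref{shift}, with the parameters of
Section~3, to $(8k^3+l^3)/A$, and use the symmetry in $k,l$. This gives
$$500\langle4k^2-2kl+l^2\rangle=16W'+2W.$$
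Also $2(B+2)-(A+1)=3(l+1)$, so $2W-W'=3\langle(2l+1)(B+1)\rangle$.
Keeping the parts that are even in $d$, we conclude that
$$34W=\langle447n^2+899d^2+120n+48\rangle .$$
Substitution in \eqref{almost} yields
$$\langle3150n^2+5166d^2+732n+48\rangle=\frac{2125}{\pi^2}.$$
By \eqref{diag2} with $z=1/500$, the left side equals
$\frac{85}{23}\langle616n^2+282n+40\rangle$. This proves \eqref{s5}.

\begin{thebibliography}{99}

\bibitem{AESZ} G. Almkvist, C. van Enckevort, D. van Straten and
W. Zudilin, \emph{Tables of Calabi--Yau equations}, arXiv:math/0507430.

\bibitem{AG} G. Almkvist and J. Guillera, \emph{Ramanujan--Sato-like
series}, in: Number Theory and Related Fields, Springer, 2013, 55--74;
arXiv:1201.5233.

\bibitem{AZ} G. Almkvist and D. Zeilberger, \emph{The method of
differentiating under the integral sign}, J. Symbolic Comput. 10 (1990),
571--591.

\bibitem{Au} K. C. Au, \emph{Wilf--Zeilberger seeds and non-trivial
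hypergeometric identities}, J. Symbolic Comput. 130 (2025), 102421.

\bibitem{BB} J. M. Borwein and P. B. Borwein, \emph{Pi and the AGM},
Wiley, 1987.

\bibitem{CC} H. H. Chan and S. Cooper, \emph{Rational analogues of
Ramanujan's series for $1/\pi$}, Math. Proc. Cambridge Philos. Soc. 153
(2012), 361--383.

\bibitem{Co} S. Cooper, \emph{Sporadic sequences, modular forms and new
series for $1/\pi$}, Ramanujan J. 29 (2012), 163--183.

\bibitem{G} J. Guillera, \emph{Some binomial series obtained by the
WZ-method}, Adv. in Appl. Math. 29 (2002), 599--603.

\bibitem{GZ} J. Guillera and W. Zudilin, \emph{Ramanujan-type formulae
for $1/\pi$: the art of translation}, in: The Legacy of Srinivasa
Ramanujan, Ramanujan Math. Soc., 2013, 181--195.

\bibitem{R} S. Ramanujan, \emph{Modular equations and approximations to
$\pi$}, Quart. J. Math. 45 (1914), 350--372.

\bibitem{WZ} H. S. Wilf and D. Zeilberger, \emph{Rational functions
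certify combinatorial identities}, J. Amer. Math. Soc. 3 (1990),
147--158.

\bibitem{Z} W. Zudilin, \emph{Quadratic transformations and Guillera's
formulas for $1/\pi^2$}, Math. Notes 81 (2007), 297--301.

\end{thebibliography}

\end{document}
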